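# Higher criticism on the detection boundary: contiguity is enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ditzhaus and Janssen proved that the higher criticism (HC) test has no asymptotic power on the detection boundary, where the log-likelihood ratio (LLR) test still has some. Their general theorem assumes contiguity and a uniform bound on the tails of the signal distribution, which has to be checked in each model. We give a short proof that needs contiguity only. Under a maximal coupling of the null and the alternative, the cubes of the two standardized empirical processes stay at bounded distance in probability. This follows from the inequalities of Hardy and Doob. The observations need not be identically distributed, and the boundary results for heteroscedastic normal mixtures and for nonparametric $p$-value models reduce to second moment calculations.

## 1. Introduction

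When a large data set may contain a few weak signals, the first task is to decide whether it contains any. The LLR test is optimal for this purpose, but it depends on the unknown frequency and distribution of the signals. Tukey's HC test, in the form given by Donoho and Jin [6], uses neither. Nevertheless, in normal mixture models it detects every alternative strictly beyond the detection boundary, see [1, 6]. On the boundary the LLR test has nontrivial power, see [1, 10], and Donoho and Jin left the following question open: *Does any of this power survive for HC?*

Ditzhaus and Janssen [4] answered it in the negative. Their main tool, Theorem 3.2 of [4], says that HC keeps its null limit under a contiguous alternative if the standardized drift of the empirical process is uniformly small on most scales. Its proof combines a quantile transformation with results of Jaeschke [11] on where the supremum is attained. The drift condition is then verified model by model. For normal mixtures this takes an expansion of normal quantiles and an optimization over the scales. The same condition appears in [2] and in the extension to $\Phi$-divergence tests in [3].

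Two further lines of work are close. Lockhart [13] and Dümbgen and Wellner [7, Section 3.1] showed that tests dominated by the tails have no power against classical local alternatives with a fixed direction. This does not cover the sparse boundary, where the signal itself moves into the tail. Donoho and Kipnis [5] coupled the null and the alternative sample to show that HC is powerless strictly below a boundary curve. The idea of comparing HC statistics through a coupling is taken from them. We use the maximal coupling in place of their mixture coupling.

The purpose of this paper is to prove the theorem of [4] by a direct argument in which the drift condition never arises. The only fact about HC that we quote is its limit law under the null. We then recover the boundary statements in Theorems 4.6 and 4.9 of [4], apart from one endpoint of Theorem 4.6 at which contiguity fails (Remark 3.3). The limit laws of the LLR statistic and the criterion for complete detection in [4] are separate results, which we neither use nor reprove. Theorem numbers in [4] refer to the arXiv version.

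Sections 1.1 and 1.2 describe the model and the idea. Section 2 states the theorem, and Section 3 applies it. The proofs are collected in Appendix A.

### 1.1. The model

We observe $k_n\to\infty$ independent $p$-values. Under the null they follow the uniform distribution $P_0$ on $(0,1)$. Under the alternative the $i$th one has a distribution $Q_{n,i}$ with a $P_0$-density $q_{n,i}$. The signal detection model of [4] is the case
$$
Q_{n,i}=(1-\varepsilon_{n,i})P_0+\varepsilon_{n,i}\mu_{n,i},\qquad \mu_{n,i}\ll P_0, \tag{1.1}
$$
with signal probabilities $\varepsilon_{n,i}$ and signal distributions $\mu_{n,i}$. Any known continuous noise distribution reduces to this setting by passing to $p$-values.

**Convention and notation.** Limits refer to $n\to\infty$. We put
$$
P_{(n)}=P_0^{\otimes k_n},\qquad Q_{(n)}=\bigotimes_{i=1}^{k_n}Q_{n,i},\qquad L_n=\frac{\mathrm dQ_{(n)}}{\mathrm dP_{(n)}} .
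$$
We call $Q_{(n)}$ *contiguous* to $P_{(n)}$ if $P_{(n)}(C_n)\to0$ implies $Q_{(n)}(C_n)\to0$ for all events $C_n$. In that case a statistic that is $O_P(1)$ under the null is also $O_P(1)$ under the alternative.

### 1.2. Illustration of the argument

Cut the tails of $(0,1)$ into dyadic blocks. On the $j$th block, let $S_j$ be the largest absolute value of the standardized empirical process under the null. Let $\Delta_j$ bound the change of this process when the null sample is replaced by the coupled alternative sample. The proof makes the following outline precise.

I. *The total shift is bounded.* Contiguity bounds the sum of the squared Hellinger distances. Hardy's inequality turns this into $\sum_j(E\Delta_j)^2=O(1)$.

II. *High blocks are hardly shifted.* The $S_j$ have bounded fourth moments, so $\sum_j(E\Delta_j)^2S_j^4$ has bounded expectation. A block of height $S_j$ is therefore shifted by $O_P(S_j^{-2})$, uniformly in $j$.

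III. *HC cannot see such a shift.* HC has size $a_n=\sqrt{2\log\log k_n}$, so it is shifted by $O_P(a_n^{-2})$. Its null fluctuations have the larger order $a_n^{-1}$.

## 2. Power of higher criticism under contiguous alternatives

For $y\in(0,1)^{k_n}$ define
$$
Z_y(t)=\frac{\sum_{i=1}^{k_n}(\mathbf 1\{y_i\le t\}-t)}{\sqrt{k_nt(1-t)}},\qquad HC_n(y)=\sup_{0<t<1}|Z_y(t)|.
$$
Let $a_n=\sqrt{2\log\log k_n}$ and $b_n=2\log\log k_n+\frac12\log\log\log k_n-\frac12\log\pi$. Jaeschke [11], see also Eicker [8], proved that
$$
P_{(n)}(a_nHC_n-b_n\le x)\to\exp(-2e^{-x}),\qquad x\in\mathbb R. \tag{2.1}
$$

**Theorem 2.1 (HC under contiguity).** *Suppose that $Q_{(n)}$ is contiguous to $P_{(n)}$. Then there are $U\sim P_{(n)}$ and $Y\sim Q_{(n)}$ on a common probability space such that*
$$
\sup_{0<t<1}\bigl|Z_Y(t)^3-Z_U(t)^3\bigr|=O_P(1). \tag{2.2}
$$
*Consequently $HC_n(Y)-HC_n(U)=O_P(a_n^{-2})$ and*
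$$
Q_{(n)}(a_nHC_n-b_n\le x)\to\exp(-2e^{-x}),\qquad x\in\mathbb R. \tag{2.3}
$$
*In particular, HC has no power: $P_{(n)}(HC_n>c_n)+Q_{(n)}(HC_n\le c_n)\to1$ for all critical values $c_n$.*

**Remark 2.2.** Theorem 3.2 of [4] gives (2.3) in the model (1.1) under three assumptions:

- $\varepsilon_{n,i}=\varepsilon_n$ and $\mu_{n,i}=\mu_n$ do not depend on $i$;
- $P_{(n)}$ and $Q_{(n)}$ are mutually contiguous;
- $a_n\varepsilon_n\sqrt{k_n/v}\,\bigl(|\mu_n(0,v]-v|+|\mu_n(1-v,1)-v|\bigr)\to0$ uniformly for $v$ in two intervals that asymptotically fill $[1/k_n,1/2]$ on the logarithmic scale.

Theorem 2.1 retains only one direction of the second assumption, so it contains that theorem.

**Remark 2.3.** Since (2.2) is uniform in $t$, it also covers suprema over subintervals and suprema without absolute values. Any such version of HC that is $(1+o_P(1))a_n$ under the null changes by $O_P(a_n^{-2})$, by the last step of the proof.

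## 3. Application to two detection models

Let now $k_n=n$, $\varepsilon_{n,i}=\varepsilon_n\to0$ and $\mu_{n,i}=\mu_n$ in (1.1), and put $w_n=\varepsilon_n\,\mathrm d\mu_n/\mathrm dP_0$. We say that the LLR test $\mathbf 1\{\log L_n>0\}$ has *nontrivial power* if the sum of its error probabilities stays away from $0$ and $1$ for large $n$. Contiguity keeps this sum away from $0$. Both examples rest on the truncated second moment method, which is standard in this area, see [10].

**Lemma 3.1 (Second moment criterion).**

(a) *Suppose that for every $\eta>0$ there are sets $A_n$ with*
$$
\limsup_{n\to\infty}\,n\int_{A_n^c}w_n\,\mathrm dP_0\le\eta\qquad\text{and}\qquad n\int_{A_n}w_n^2\,\mathrm dP_0=O(1).
$$
*Then $Q_{(n)}$ is contiguous to $P_{(n)}$, and so HC has no power.*

(b) *Suppose in addition that $n\varepsilon_n^2\to0$ and that there are sets $B_n$ with $\sup_{B_n}w_n=O(1)$ and $\liminf_n n\int_{B_n}w_n^2\,\mathrm dP_0>0$. Then the LLR test has nontrivial power.*

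### 3.1. Nonparametric signals for $p$-values

Let $\varepsilon_n=n^{-\beta}$, and let $\mu_n$ have the density $n^rh_n(n^rx)\mathbf 1\{x<n^{-r}\}$, where $h_n$ is a probability density on $(0,1)$. Alternatives of this kind go back to Khmaladze [12]. The following cases lie on the detection boundaries found in [4].

**Theorem 3.2 (Boundary for $p$-value models).** *HC has no power and the LLR test has nontrivial power in each of the following cases.*

(i) *$h_n=h\in L^2(P_0)$, $1/2<\beta<1$ and $r=2\beta-1$.*

(ii) *$h_n(x)=(1-\alpha)x^{-\alpha}$, $1/2<\alpha<\beta<1$ and $r=(\beta-\alpha)/(1-\alpha)$.*

(iii) *The sequence $(h_n)$ is uniformly integrable and $\beta=r=1$.*

*The same holds if perturbations $\rho_{n,i}$ with $\varepsilon_n^2\sum_i\int\rho_{n,i}^2\,\mathrm dP_0\to0$ are added to the signal densities, as long as these remain probability densities.*

**Remark 3.3.** For (i), Theorem 4.6 of [4] requires $h\in L^{2+\delta}(P_0)$ with some $\delta>0$. For (iii), the assumptions there imply uniform integrability.

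For (ii), [4] also lists $\alpha=1/2$. At this endpoint, however, the LLR test separates the hypotheses completely, as we check in Section A.3.2. The divergent term $\frac12\log(2xn^{1-\beta})$ is treated as vanishing in the proof of Theorem 4.5 of [4]. Thus contiguity fails for $\alpha=1/2$, and neither Theorem 3.2 of [4] nor Theorem 2.1 applies.

### 3.2. Heteroscedastic normal mixtures

Here the noise is $N(0,1)$ and the signal is $N(\vartheta_n,\sigma^2)$, with $\sigma>0$ fixed and $\vartheta_n=\sqrt{2r\log n}$. HC is applied to the $p$-values $1-\Phi(\cdot)$ of the observations. For $1/2<\beta<1$, the part of the detection boundary with $r>0$ consists of a linear and a quadratic piece, see [1, 10]. We use the logarithmic correction of $\varepsilon_n$ given in [4].

- **(L)** $1/2<\beta\le1-\sigma^2/4$, with $r=(2-\sigma^2)(\beta-1/2)$ and $\varepsilon_n=n^{-\beta}$.
- **(Q)** $0<s:=\sqrt{1-\beta}<\min(\sigma/2,1/\sigma)$, with $r=(1-\sigma s)^2$ and $\varepsilon_n=n^{-\beta}(\log n)^{1/2-s/(2\sigma)}$.

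Piece (L) is part (I) of the boundary in [4], and (Q) is the union of parts (II) and (IV). The next statement is Theorem 4.9 of [4].

**Theorem 3.4 (Boundary for normal mixtures).** *On (L) and on (Q), HC has no power and the LLR test has nontrivial power.*

## Appendix A. Proofs

### A.1. Standard inequalities

Besides (2.1) we use two textbook results.

- *Hardy's inequality* [9, Theorem 327]. For $f\ge0$ we have $\int_0^1\bigl(t^{-1}\int_0^tf\bigr)^2\mathrm dt\le4\int_0^1f^2$.
- *Doob's inequalities.* A martingale $M$ with terminal value $M_*$ satisfies $P(\sup|M|>\lambda)\le E|M_*|/\lambda$ and $E\sup M^4\le(4/3)^4EM_*^4$.

We also recall the usual Hellinger bound. With $D_n=\sum_i\int(\sqrt{q_{n,i}}-1)^2\,\mathrm dP_0$,
$$
P_{(n)}(L_n>1)+Q_{(n)}(L_n\le1)\le\int\sqrt{L_n}\,\mathrm dP_{(n)}=\prod_i\Bigl(1-\tfrac12\int(\sqrt{q_{n,i}}-1)^2\,\mathrm dP_0\Bigr)\le e^{-D_n/2}. \tag{A.1}
$$
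If $D_n\to\infty$ along a subsequence, the events $\{L_n>1\}$ violate contiguity. Hence contiguity implies $D_n=O(1)$, compare [14].

### A.2. Proof of Theorem 2.1

Write $k=k_n$ and $q_i=q_{n,i}$. All $O(1)$ bounds below are uniform in the block index $j$.

*The coupling.* Construct independent pairs $(U_i,Y_i)$ by the maximal coupling. With probability $\int\min(q_i,1)$, draw $U_i=Y_i$ from the density proportional to $\min(q_i,1)$. Otherwise draw $U_i$ and $Y_i$ from the densities proportional to $(1-q_i)^+$ and $(q_i-1)^+$, respectively. Then $U\sim P_{(n)}$ and $Y\sim Q_{(n)}$. The count
$$
N(t)=\#\{i:\ U_i\ne Y_i,\ \min(U_i,Y_i)\le t\}
$$
is nondecreasing in $t$ and is a sum of independent indicators. Thus
$$
\operatorname{Var}N(t)\le EN(t)\le\sum_i\int_0^t|q_i-1|. \tag{A.2}
$$

The assumptions and the coupling are invariant under the reflection $t\mapsto1-t$, and $Z_y(1-t)=-Z_{1-y}(t-)$. So it suffices to prove (2.2) for $t\le1/2$.

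For $1\le j\le\log_2k$ put $t_j=2^{-j}$ and $I_j=[t_j/2,t_j]$. These blocks cover $[1/k,1/2]$, and $\sum_j(kt_j)^{-c}=O(1)$ for each $c>0$. On $I_j$ we have $t(1-t)\ge t_j/4$, and therefore
$$
|Z_Y-Z_U|\le\Delta_j:=\frac{2N(t_j)}{\sqrt{kt_j}},\qquad |Z_U|\le S_j:=\sup_{I_j}|Z_U| .
$$

*Step 1: the shifts.* Let $f^2=k^{-1}\sum_i(\sqrt{q_i}-1)^2$ with $f\geq 0$, so that $k\int_0^1f^2=D_n=O(1)$. Since $|q_i-1|\le2|\sqrt{q_i}-1|+(\sqrt{q_i}-1)^2$, the Cauchy–Schwarz inequality gives $\sum_i|q_i-1|\le2kf+kf^2$. By (A.2),
$$
E\Delta_j\le4\sqrt{k/t_j}\int_0^{t_j}f+\frac{2D_n}{\sqrt{kt_j}} .
$$
The second term is square summable. So is the first, by Hardy's inequality:
$$
\sum_j\frac k{t_j}\Bigl(\int_0^{t_j}f\Bigr)^2\le2k\sum_j\int_{t_j}^{2t_j}\Bigl(\frac1t\int_0^tf\Bigr)^2\mathrm dt\le8D_n .
$$
Moreover, (A.2) gives $\operatorname{Var}\Delta_j\le2E\Delta_j/\sqrt{kt_j}=O((kt_j)^{-1/2})$. Hence
$$
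\sum_j(E\Delta_j)^2=O(1),\qquad\sum_j\sqrt{\operatorname{Var}\Delta_j}=O(1). \tag{A.3}
$$

*Step 2: the noise.* Let $M(t)=\#\{i:U_i\le t\}/(kt)$. Given the sample points above $t$, the remaining ones are uniform on $(0,t]$. So $M(t)$ is a martingale with mean one as $t$ decreases (see also [15] for this classical device). For $t\le1/2$,
$$
|Z_U(t)|\le\sqrt{2kt}\,|M(t)-1|. \tag{A.4}
$$
The fourth central moment of a binomial variable with mean $m$ is at most $3m^2+m$. Taking $m=kt_j/2\ge1/2$, we get from (A.4) and Doob's $L^4$ inequality
$$
ES_j^4\le(4m)^2\Bigl(\frac43\Bigr)^4\,\frac{3m^2+m}{m^4}\le256 . \tag{A.5}
$$
By Doob's first inequality, $\sup_tM(t)=O_P(1)$. So (A.4) also yields $\sup_{t\le1/k}|Z_U(t)|=O_P(1)$, and contiguity gives the same for $Z_Y$. This proves (2.2) on $(0,1/k]$.

*Step 3: the cubes.* Put $W_j=1+S_j^2$ and $V=\max_j\Delta_jW_j$. Splitting $\Delta_j$ into its mean and the remainder, we obtain
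$$
V\le\Bigl(\sum_j(E\Delta_j)^2W_j^2\Bigr)^{1/2}+\sum_j|\Delta_j-E\Delta_j|\,W_j .
$$
By (A.5), $EW_j^2\le17^2$. The Cauchy–Schwarz inequality and (A.3) now give
$$
EV\le17\Bigl(\sum_j(E\Delta_j)^2\Bigr)^{1/2}+17\sum_j\sqrt{\operatorname{Var}\Delta_j}=O(1).
$$
On every block $I_j$,
$$
|Z_Y^3-Z_U^3|\le3\Delta_j(S_j+\Delta_j)^2\le6\Delta_jS_j^2+6\Delta_j^3\le6(V+V^3).
$$
This completes the proof of (2.2).

*Conclusion.* From (2.2) we get $HC_n(Y)^3-HC_n(U)^3=O_P(1)$, and (2.1) gives $HC_n(U)/a_n\to1$ in probability. Since $|x^3-y^3|\ge\frac34y^2|x-y|$ for all real $x,y$, it follows that $HC_n(Y)-HC_n(U)=O_P(a_n^{-2})$. After multiplication by $a_n$ this difference still tends to zero in probability, so (2.1) implies (2.3). The limit distribution function is continuous. Hence both convergences are uniform in $x$, which gives the last assertion. ∎

### A.3. Proofs for Section 3

#### A.3.1. Proof of Lemma 3.1

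(a) Write $q=1-\varepsilon_n+w_n$ and $\tilde q=1-\varepsilon_n+w_n\mathbf 1_{A_n}$, and let $\tilde L_n=\tilde q^{\otimes n}\le L_n$. Then
$$
\int(L_n-\tilde L_n)\,\mathrm dP_{(n)}\le n\int_{A_n^c}w_n\,\mathrm dP_0,\qquad\int\tilde q^2\,\mathrm dP_0\le1+\int_{A_n}w_n^2\,\mathrm dP_0 .
$$
By the Cauchy–Schwarz inequality, every event $C_n$ satisfies
$$
Q_{(n)}(C_n)\le n\int_{A_n^c}w_n\,\mathrm dP_0+P_{(n)}(C_n)^{1/2}\exp\Bigl(\frac n2\int_{A_n}w_n^2\,\mathrm dP_0\Bigr).
$$
If $P_{(n)}(C_n)\to0$, then $\limsup_n Q_{(n)}(C_n)\le\eta$ for every $\eta>0$.

(b) On $B_n$ we have $(\sqrt q-1)^2=(w_n-\varepsilon_n)^2/(\sqrt q+1)^2\ge c(w_n^2/2-\varepsilon_n^2)$ for a constant $c>0$. Thus
$$
D_n\ge c\Bigl(\frac n2\int_{B_n}w_n^2\,\mathrm dP_0-n\varepsilon_n^2\Bigr), \tag{A.6}
$$
and (A.1) keeps the sum of the error probabilities away from $1$. ∎

#### A.3.2. Proof of Theorem 3.2 and Remark 3.3

In all cases $n\varepsilon_n^2\to0$, so it remains to name the sets for Lemma 3.1.

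(i) Take $A_n=(0,1)$ and $B_n=\{w_n\le1\}$. Then $n\int w_n^2=\int h^2$ and $n\int_{B_n}w_n^2=\int h^2\mathbf 1\{h\le n^{1-\beta}\}\to\int h^2>0$.

(ii) Here $w_n(x)=(1-\alpha)(nx)^{-\alpha}$ on $(0,n^{-r})$, and $r<1$. For $A_n=(\delta/n,1)$ we get $n\int_{A_n^c}w_n\le\delta^{1-\alpha}$ and $n\int_{A_n}w_n^2\le\int_\delta^\infty u^{-2\alpha}\,\mathrm du<\infty$. Take $\delta$ small and $B_n=[1/n,2/n]$.

(iii) Here $w_n(x)=h_n(nx)$ on $(0,1/n)$. Take $A_n=B_n=\{w_n\le K\}$. Then $n\int_{A_n^c}w_n=\int h_n\mathbf 1\{h_n>K\}$ is uniformly small for large $K$. For such $K$, the quantity $n\int_{A_n}w_n^2=\int h_n^2\mathbf 1\{h_n\le K\}$ lies in $[1/4,K]$, the lower bound by the Cauchy–Schwarz inequality.

A perturbation replaces $q$ by $q_i'=q+\varepsilon_n\rho_{n,i}$, and
$$
\sum_i\int\bigl(\sqrt{q_i'}-\sqrt q\bigr)^2\le\frac{\varepsilon_n^2}{1-\varepsilon_n}\sum_i\int\rho_{n,i}^2\to0 .
$$
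So it changes $Q_{(n)}$ by $o(1)$ in total variation, which affects neither conclusion.

Finally, let $\alpha=1/2$ in (ii). On $B_n=[1/n,n^{-r})$ we have $w_n\le1/2$ and $n\int_{B_n}w_n^2=\frac14(1-r)\log n\to\infty$. By (A.6) and (A.1), both error probabilities of the LLR test tend to zero. ∎

#### A.3.3. Proof of Theorem 3.4

The map to $p$-values is a bijection, so we may check Lemma 3.1 on the original scale, with $P_0=N(0,1)$. Let $\varphi$ and $\psi$ be the Lebesgue densities of noise and signal. Put $\ell=\sqrt{2\log n}$ and
$$
u_n=nw_n^2\varphi=\frac{(n\varepsilon_n\psi)^2}{n\varphi},\qquad\text{so that}\qquad n\int_Aw_n^2\,\mathrm dP_0=\int_Au_n(x)\,\mathrm dx .
$$
Again $n\varepsilon_n^2\to0$ in both cases.

*Piece (L).* Completing the square shows that $u_n$ is $(\sigma\sqrt{2-\sigma^2})^{-1}$ times the density of $N(m_n,\sigma^2/(2-\sigma^2))$, where
$$
m_n=\frac{2\vartheta_n}{2-\sigma^2}=\ell\sqrt{\frac{4\beta-2}{2-\sigma^2}}\le\ell .
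$$
So (a) holds with $A_n=\mathbb R$. For large $n$ the set $B_n=[m_n-1,m_n]$ lies in $[0,\ell]$, where $n\varphi\ge\varphi(0)$. Hence $w_n^2=u_n/(n\varphi)$ is bounded on $B_n$. Since $\int_{B_n}u_n$ is a positive constant, (b) holds as well.

*Piece (Q).* Let $x_n(y)=\ell+(y-\frac12\log\log n)/\ell$. Since $\vartheta_n=(1-\sigma s)\ell$, substitution gives
$$
n\varphi(x_n(y))\sim\frac{\ell\,e^{-y}}{2\sqrt\pi},\qquad n\varepsilon_n\psi(x_n(y))\sim\frac{\ell\,e^{-sy/\sigma}}{2\sigma\sqrt\pi}, \tag{A.7}
$$
uniformly for bounded $y$. On $B_n=[x_n(0),x_n(1)]$, which has length $1/\ell$, it follows that $w_n$ is bounded and $u_n$ has exact order $\ell$. This is the condition in (b).

For (a), fix $y$, write $x_n=x_n(y)$ and take $A_n=[-x_n,x_n]$. The bound $1-\Phi(z)\le\varphi(z)/z$ for $z>0$ and (A.7) yield
$$
n\int_{A_n^c}w_n\,\mathrm dP_0\le2n\varepsilon_n\mu_n(x_n,\infty)\le\frac{2\sigma^2n\varepsilon_n\psi(x_n)}{x_n-\vartheta_n}\to\frac{e^{-sy/\sigma}}{s\sqrt\pi},
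$$
which is arbitrarily small for large $y$. The derivative $(\log u_n)'(x)=x-2(x-\vartheta_n)/\sigma^2$ is affine in $x$. It equals $2(1-\sigma s)\ell/\sigma^2$ at $0$ and $(1-2s/\sigma+o(1))\ell$ at $x_n$. By the restrictions on $s$, it is at least $c\ell$ on $[0,x_n]$ for some $c>0$ and all large $n$. Since $u_n(-x)\le u_n(x)$ for $x\ge0$, we conclude from (A.7) that
$$
\int_{A_n}u_n\le\frac{2u_n(x_n)}{c\ell}=O(1).
$$
Thus (a) holds. ∎
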